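\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[authoryear,round]{natbib}
\newcommand{\K}{\mathcal{K}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}
\sloppy

\title{Fair mixing with excludable outcomes: can numbers matter?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A group with dichotomous preferences chooses a mixture of public outcomes, and can bar each member from the outcomes she says she dislikes. The \textit{Egalitarian} rule is then efficient and strategyproof, but blind to the number of agents who share a preference. Aziz, Bogomolnaia and Moulin asked whether another rule can keep these two properties and add \textit{Unanimous Fair Share}, or add \textit{Strict Participation}.

With their definitions, both answers are negative.

Their axioms apply to every mixture that delivers the selected utilities. If a rule may instead name a single mixture, the second answer is reversed: the new \textit{Cascade} rule is efficient, Excludable Strategyproof and meets Strict Participation. For such rules the first question remains open.
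\end{abstract}

\section{Introduction}

A club divides its meeting time between several slots, and each member reports which slots suit her. Efficiency and strategyproofness cannot be combined with a guarantee that everyone attends sometimes. But the club can turn a member away from a slot she declared unsuitable, and this changes the picture. Theorem 1 of \citet{ABM}, henceforth ABM, shows that the Egalitarian rule is efficient, gives each of the $n$ agents a utility of at least $1/n$, and is \textit{Excludable Strategyproof} (EXSP).

The drawback of this rule is that a hundred agents with the same preference weigh no more than one. ABM propose two ways of saying that they should. \textit{Unanimous Fair Share} (UFS) entitles a group of identical agents to a utility equal to its share of the population. \textit{Strict Participation} (PART$^{\ast}$) asks that voting be strictly better than abstaining, unless the abstainer is already fully satisfied. Their paper closes with two questions: is there an efficient and EXSP rule meeting UFS? Is there one meeting PART$^{\ast}$?

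\paragraph{\textit{Our results}.}

We answer both questions as they were posed. No efficient and EXSP rule meets UFS (Theorem 1), and none meets PART$^{\ast}$ (Theorem 2). So the defect of the Egalitarian rule cannot be repaired in either way. In particular the failure of EXSP that ABM found for the Nash Max Product rule is shared by every efficient rule with either property.

The difficulty is that EXSP speaks only about the agent who changes her report, and leaves the rule free to move everybody else's utility. We get around this by encoding problems so that \textit{each} of the agents who like an outcome can remove it by changing only her own report (Section 4). One removal then constrains many utilities at once, and in suitable problems it determines all of them.

In ABM a rule selects a utility profile, and the axioms must hold whichever mixture is used to implement it. Much of the later literature lets a rule name one mixture; we call such a rule \textit{resolute}. The axioms are then weaker, and we show that the difference is decisive for the second question. The resolute \textit{Cascade} rule is efficient, EXSP and meets PART$^{\ast}$, for any number of agents and outcomes (Theorem 3). We do not know whether a resolute rule can be efficient, EXSP and meet UFS.

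\section{Related literature}

The model is due to \citet{BMS05}, who proved the first incompatibility between efficiency, strategyproofness and fairness in it; see also \citet{Duddy}. The sharpest version is by \citet{BBPS}: with at least four outcomes and six agents, no efficient and strategyproof resolute rule gives everyone a positive utility. These results allow an agent to consume outcomes she disowned. They cannot carry over to EXSP, as the Egalitarian rule shows.

The closest work on exclusion is by \citet{BLS}. They extend the Egalitarian rule to the sharing of a cake, where it is truthful however ties are broken, and show that the Nash rule fails even when agents can only understate what they like. Without exclusion, \citet{ALV} prove that a lie can at most double an agent's utility under the Nash rule, and that the factor two is optimal in several classes of rules. To our knowledge neither question of ABM has been answered before.

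Our impossibility proofs borrow from axiomatic bargaining. We derive from EXSP restricted forms of the independence axiom of \citet{Nash} and of the monotonicity axiom of \citet{Kalai}, and play one against the other. The encoding in Section 4 is a M\"{o}bius inversion.

The Cascade rule chooses its support by adjusting the weights of the agents. Raising the weights of those not yet served is the idea of the fair (or sequential) utilitarian rule of \citet{BMS02} and \citet{BBPS}. What we add is to lower the weights of fully satisfied agents, and a different way of assigning probabilities.

\section{The Model}

A \textit{problem} $M$ consists of a finite set $N$ of $n$ agents, a finite set $A$ of outcomes, and a non empty \textit{like-set} $L_{i}\subseteq A$ for each agent. An outcome may be liked by nobody. For a mixture $z\in\Delta(A)$ and $B\subseteq A$ we write $z_{B}=\sum_{a\in B}z_{a}$. Agent $i$'s utility is $z_{L_{i}}$. A feasible utility profile is \textit{efficient} if no other feasible profile is weakly larger in every coordinate.\smallskip

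\noindent\textbf{Definition 1} (ABM) \textit{A rule $F$ selects a feasible utility profile $F(M)$ in each problem, and treats agents symmetrically as well as outcomes. We write $f(M)$ for the set of all mixtures implementing $F(M)$. The rule is efficient if $F(M)$ always is.}\smallskip

Let $(M|^{i}L_{i}^{\prime})$ be the problem where $L_{i}^{\prime}$ replaces $L_{i}$, and $M(-i)$ the problem without agent $i$. Set $U_{i}(-i)=\max_{z\in f(M(-i))}z_{L_{i}}$. The three axioms of ABM require, for all problems, agents and reports:
\[
\textbf{EXSP: }F_{i}(M)\geq z_{L_{i}\cap L_{i}^{\prime}}^{\prime}\text{ for all }z^{\prime}\in f(M|^{i}L_{i}^{\prime}).
\]
\[
\textbf{UFS: }F_{i}(M)\geq\frac{1}{n}|\{j\in N:L_{j}=L_{i}\}|.
\]
\[
\textbf{PART}^{\ast}\textbf{: }F_{i}(M)\geq U_{i}(-i)\text{, strictly if }U_{i}(-i)<1\quad(n\geq2).
\]

\noindent\textbf{Definition 2} \textit{A resolute rule selects one mixture in each problem, and treats agents symmetrically as well as outcomes. The axioms apply to it with $f(M)$ reduced to this mixture.}\smallskip

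The two readings really differ. Consider the like-sets $\{a\},\{a,c\},\{b,c\},\{b,d\}$ and the Conditional Utilitarian rule, where each agent spreads $1/n$ evenly over the most popular outcomes in her like-set. Agent 1 gets $3/8$. If she reports $\{a,d\}$, all reported utilities are $1/2$. The rule's own mixture then puts $1/4$ on $a$, but the mixture $\frac{1}{2}a+\frac{1}{2}b$ implements the same utilities. So this rule, strategyproof as a resolute rule, fails EXSP under Definition 1. The Egalitarian rule meets EXSP in both senses.

Sections 4 to 6 use Definition 1, and Section 7 uses Definition 2.

\section{Excludable Strategyproofness on coalition complexes}

Throughout this section $F$ is efficient and EXSP.

A \textit{complex} on $N$ is a family $\K$ of subsets of $N$, its \textit{faces}, that contains the singletons and is closed under taking subsets. We identify a coalition with its indicator vector, so that $\conv\K$ is a set of utility profiles. We write $Q+i$ and $Q-i$ for adding and removing an agent, and $\K-i$ for the complex on $N-i$ made of the faces without $i$.

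Fix a bound $\bar{n}$ on the number of agents, and set $w=2\bar{n}$. For $R\subseteq N$ define
\[
c_{\K}(R)=\sum_{Q\in\K:\,Q\supseteq R}(-1)^{|Q\setminus R|}\,w^{\bar{n}-|Q|}.
\]
This integer is zero if $R\notin\K$. If $R\in\K$ it is at least $w^{\bar{n}-|R|}(2-(1+1/w)^{\bar{n}})>0$. Summing over $R$ cancels every term except $Q=\varnothing$, so $\sum_{R}c_{\K}(R)=w^{\bar{n}}$. Likewise the terms with $i\in Q$ cancel in
\begin{equation}
c_{\K}(R)+c_{\K}(R+i)=c_{\K-i}(R)\quad\text{for all }R\subseteq N-i.\label{proj}
\end{equation}

Let $M(\K)$ be the problem with $w^{\bar{n}}$ outcomes in which, for each $R$, exactly $c_{\K}(R)$ outcomes are liked by the agents of $R$ and by no others. It is defined up to the names of the outcomes, so we can set $G(\K)=F(M(\K))$. Its feasible profiles form $\conv\K$. Therefore $G(\K)$ is efficient in $\conv\K$, and a lottery over faces that implements it uses only maximal faces. Moreover $G(\K)$ is invariant under every permutation of $N$ that preserves $\K$. By (\ref{proj}), removing agent $i$ from $M(\K)$ gives $M(\K-i)$.\smallskip

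\noindent\textbf{Lemma 1} \textit{Let $\K\subseteq\K^{\prime}$ be complexes on $N$ such that every face of $\K^{\prime}\setminus\K$ contains $i$. Then $G_{i}(\K)\leq G_{i}(\K^{\prime})$, with equality if $G(\K^{\prime})\in\conv\K$.}\smallskip

\noindent\textbf{Proof} As $\K-i=\K^{\prime}-i$, we can name the outcomes so that $M(\K)$ and $M(\K^{\prime})$ differ only in $i$'s like-set. For each $R\subseteq N-i$, consider the outcomes liked, within $N-i$, by exactly $R$. Agent $i$ likes $c_{\K}(R+i)$ of them in one problem and $c_{\K^{\prime}}(R+i)$ in the other, and we choose these two sets to be nested. Then for each face $Q\ni i$ of $\K$, some outcome is liked by exactly $Q$ in both problems.

So any lottery over the faces of $\K$ can be carried out, in either problem, by a mixture in which all of $i$'s utility comes from outcomes she likes in both. Apply this to a lottery implementing $G(\K)$, with $M(\K^{\prime})$ as the true problem: EXSP gives $G_{i}(\K^{\prime})\geq G_{i}(\K)$. If $G(\K^{\prime})\in\conv\K$, apply it to a lottery implementing $G(\K^{\prime})$, with $M(\K)$ as the true problem, to get the opposite inequality. $\blacksquare$\smallskip

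When a single face is added, Lemma 1 applies to all its members. In the next two lemmas the other agents are controlled first by symmetry, then by conflicts of interest.\smallskip

\noindent\textbf{Lemma 2} \textit{Suppose that all faces of $\K$ have at most $s$ agents, and that $\frac{s}{n}\mathbf{1}\in\conv\K$. Then $G(\K)=\frac{s}{n}\mathbf{1}$.}\smallskip

\noindent\textbf{Proof} Call \textit{missing} a coalition of size at most $s$ that is not in $\K$. We use induction on the number of missing coalitions. If $Q$ is a minimal one, $\K\cup\{Q\}$ is a complex and $G(\K\cup\{Q\})=\frac{s}{n}\mathbf{1}$ by induction. So by Lemma 1 each member of $Q$ gets $s/n$ at $\K$.

Let $W$ be the set of agents who belong to no minimal missing coalition; in the base case $W=N$. The faces of $\K$ are the coalitions of size at most $s$ that contain no minimal missing coalition. Hence the permutations of $W$ preserve $\K$, and all agents of $W$ get the same utility. Total utility is at most $s$, so this utility is at most $s/n$. Thus $G(\K)\leq\frac{s}{n}\mathbf{1}$, and efficiency gives equality. $\blacksquare$\smallskip

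Now let $I$ be a set of at least two binary \textit{issues}. Partition $N$ into non empty groups $P_{e}$ (pro) and $C_{e}$ (con), $e\in I$. A \textit{platform} $x\in\{0,1\}^{I}$ is identified with the coalition made of $P_{e}$ when $x_{e}=1$ and of $C_{e}$ when $x_{e}=0$. For $p\in[0,1]^{I}$, the profile $U(p)$ gives $p_{e}$ to the agents of $P_{e}$ and $1-p_{e}$ to those of $C_{e}$. It is implemented by any lottery over platforms with marginals $p$.\smallskip

\noindent\textbf{Lemma 3} \textit{Let $\K$ be a complex in which each face is contained in a platform, and suppose that $U(p)\in\conv\K$. Then $G(\K)=U(p)$ in two cases:}

\noindent$i)$ \textit{$G(\K)$ agrees with $U(p)$ on all the members of some platform;}

\noindent$ii)$ \textit{$\K$ is obtained from a complex $\K^{+}$ with $G(\K^{+})=U(p)$ by deleting some platforms, and keeping their proper subsets.}\smallskip

\noindent\textbf{Proof} $i)$ For each agent $k$ outside the platform, some member $i$ of the platform is on the other side of $k$'s issue. No face contains both, so $G_{k}(\K)\leq1-G_{i}(\K)=U_{k}(p)$. Thus $G(\K)\leq U(p)$, and efficiency gives equality.

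$ii)$ Use induction on the number of deleted platforms. If $x$ is one of them then $G(\K\cup\{x\})=U(p)$. By Lemma 1, $G(\K)$ agrees with $U(p)$ on $x$, and $i)$ applies. $\blacksquare$

\section{Unanimous Fair Share}

We show that the advantage UFS gives to a majority survives the removal of redundant outcomes. This goes on until one member of the minority can cancel the advantage by disowning an outcome.\smallskip

\noindent\textbf{Theorem 1} \textit{No rule is Efficient, Excludable Strategyproof, and meets Unanimous Fair Share.}\smallskip

\noindent\textbf{Proof} Suppose $F$ is such a rule. Take four issues with $|P_{e}|=3$ and $|C_{e}|=2$, so $n=\bar{n}=20$. A platform with $k$ ones has $8+k$ members. Set
\[
a=(1,1,1,1),\qquad b=(0,0,0,0),\qquad y=(0,1,1,1).
\]
Let $\K^{+}$ consist of all subsets of platforms, let $\K^{0}$ consist of the faces of $\K^{+}$ with at most ten agents, and let $\K^{1}=\K^{0}\cup\{y\}$. Write $U^{\ast}=U(\frac{3}{5},\frac{3}{5},\frac{3}{5},\frac{3}{5})$.\smallskip

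\noindent\textit{Step 1: $G(\K^{+})=U^{\ast}$.}

The maximal faces of $\K^{+}$ are the platforms, so by symmetry $G(\K^{+})=U(g,g,g,g)$ for some $g$. In $M(\K^{+})$ pick outcomes $o_{a}$ and $o_{b}$ liked by exactly $a$ and exactly $b$. The mixture $g\,o_{a}+(1-g)o_{b}$ implements $G(\K^{+})$. We change the reports one at a time and follow the quantity $\mu(M)=\max_{z\in f(M)}z_{o_{b}}$, which starts at $1-g$ or more.

First the members of $b$ switch to the like-set $\{o_{b}\}$. After her switch an agent has utility $\mu$, and she could misreport her former like-set, which contains $o_{b}$. By EXSP, $\mu$ does not decrease.

Next the members of $a$ switch to $\{o_{a}\}$. Throughout this phase the members of $b$ like only $o_{b}$, and the members of $a$ like $o_{a}$ but not $o_{b}$. So efficiency gives every member of $a$ the utility $1-\mu$. By EXSP she cannot gain from switching, and again $\mu$ does not decrease.

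In the final problem UFS gives $1-\mu\geq12/20$. Hence $1-g\leq2/5$. Exchanging the roles of $a$ and $b$ gives $g\leq3/5$, so $g=3/5$.\smallskip

\noindent\textit{Step 2: $G(\K)=U^{\ast}$ for every complex $\K$ with $\K^{1}\subseteq\K\subseteq\K^{+}$.}

We have $U^{\ast}\in\conv\K^{1}$: put $2/5$ on $y$, and $1/5$ on each of $(1,1,0,0)$, $(1,0,1,0)$ and $(1,0,0,1)$. We use induction on $|\K^{+}\setminus\K|$, starting from Step 1. If $Q$ is minimal in $\K^{+}\setminus\K$, the induction hypothesis and Lemma 1 show that $G(\K)$ agrees with $U^{\ast}$ on $Q$. If some such $Q$ is a platform, Lemma 3 $i)$ concludes.

Suppose none is. The faces of $\K^{+}$ with more than ten agents are $a$, the sets $a-k$ for $k\in a$, and the platforms with three ones. So $\K$ contains all platforms except $a$, and some $a-k$ is minimal in $\K^{+}\setminus\K$. The eleven agents of $a-k$ get $3/5$.

Fix a lottery over faces implementing $G(\K)$. It uses only platforms other than $a$, and proper subsets of $a$ with at least ten agents. Each such subset, and each platform with three ones, contains at least eight agents of $a-k$. As $8/11>3/5$, the lottery must use a platform $x$ with at most two ones.

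Choose an issue $e$ with $x_{e}=0$, and flip it in $x$ and in $a$ to obtain $x^{\prime}$ and $a^{\prime}$. Both are in $\K$, and $x^{\prime}+a^{\prime}=x+a$. If the lottery used a proper subset $R$ of $a$, moving equal weights from $x$ and $R$ to $x^{\prime}$ and $a^{\prime}$ would be a Pareto improvement. So it uses only platforms, and $k$ gets $3/5$ like the rest of her group. Lemma 3 $i)$, applied to $a$, concludes.\smallskip

\noindent\textit{Step 3: The contradiction.}

Take $j\in C_{1}$, so that $j\in y$. By Step 2, $G_{j}(\K^{1})=2/5$. The complex $\K^{0}$ contains the complementary platforms $(1,1,0,0)$ and $(0,0,1,1)$, so Lemma 2 with $s=10$ gives $G_{j}(\K^{0})=1/2$. But Lemma 1 requires $G_{j}(\K^{0})\leq G_{j}(\K^{1})$. $\blacksquare$\smallskip

\textit{Remark 1.} UFS was used in just one problem, where twelve agents like only one outcome and eight agents like only another.

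\section{Strict Participation}

Strict Participation says nothing about the size of a majority's advantage, which could be tiny or overwhelming. We need a problem in which both cases are ruled out. The argument of Theorem 1 handles a small advantage. For a large one we tie the issues together, so that upper bounds on the utilities of some groups pass on to another group.\smallskip

\noindent\textbf{Theorem 2} \textit{No rule is Efficient, Excludable Strategyproof, and meets Strict Participation.}\smallskip

\noindent\textbf{Proof} Suppose $F$ is such a rule. Take eighteen issues $rt$, arranged in rows $r=1,2,3$ and columns $t=1,\cdots,6$. Every group has $100$ agents, except that each $P_{1t}$ has $101$. So $n=3606$, and we take $\bar{n}=n+2$.

Call a platform \textit{admissible} if its three rows contain the same number $3+\ell$ of ones, where $\ell\in\{-1,0,1\}$. It is then \textit{low}, \textit{middle} or \textit{high} respectively, and has $n/2+\ell$ members. Let $\K^{+}$ consist of all subsets of admissible platforms. For $\omega\in[-1,1]$ write $U^{\omega}$ for the profile $U(p)$ with all $p_{e}=\frac{1}{2}+\frac{\omega}{6}$. The uniform lotteries over low, middle and high platforms implement $U^{-1}$, $U^{0}$ and $U^{1}$.

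The profile $G(\K^{+})$ is implemented by admissible platforms, and permuting the issues of a row preserves $\K^{+}$. Therefore $G(\K^{+})=U^{\omega}$ for some $\omega\in[-1,1]$. In Steps 1 to 3 we assume $\omega>0$ and derive a contradiction from efficiency and EXSP alone.

For a set $S$ of high platforms, let $\K(S)$ be $\K^{+}$ without the high platforms outside $S$. Set $d_{i}(S)=G_{i}(\K(S))-U_{i}^{\omega}$. Let $S_{1}$ be the set of high platforms with $x_{11}=0$, and fix $j\in C_{11}$.\smallskip

\noindent\textit{Step 1: $d_{j}(S_{1})\geq\omega/6$.}

The faces of $\K(\varnothing)$ have at most $n/2$ agents and include the middle platforms, so $G_{j}(\K(\varnothing))=1/2$ by Lemma 2. All platforms of $S_{1}$ contain $j$, so $G_{j}(\K(S_{1}))\geq1/2$ by Lemma 1. Finally $U_{j}^{\omega}=\frac{1}{2}-\frac{\omega}{6}$.\smallskip

\noindent\textit{Step 2: $\omega>3/7$.}

Suppose $\omega\leq3/7$, and set $g=\frac{1}{2}+\frac{\omega}{6}$, so that $g+\omega\leq1$. Spread the weight $\omega$ uniformly over $S_{1}$, the weight $g$ over the middle platforms with $x_{11}=1$, and the weight $1-g-\omega$ over those with $x_{11}=0$. The marginal of issue $11$ is $g$, and each row has expected sum $6g$. By symmetry all marginals equal $g$. So $U^{\omega}\in\conv\K(S_{1})$, and Lemma 3 $ii)$ gives $d_{j}(S_{1})=0$, against Step 1.\smallskip

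\noindent\textit{Step 3: $d_{j}(S_{1})\leq7/100$.}

Call $S$ \textit{balanced} if $U^{1}\in\conv S$. In that case $U^{\omega}=\omega U^{1}+(1-\omega)U^{0}$ is in $\conv\K(S)$, and Lemma 3 $ii)$ gives $d_{i}(S)=0$ for all $i$. Together with Lemma 1 this shows:
\begin{equation}
d_{k}(S)\leq0\text{ if }S\cup\{\text{high platforms containing }k\}\text{ is balanced.}\label{restore}
\end{equation}
To find balanced sets, split each row into three pairs labelled $1,2,3$. For each label take the high platform whose zeros are the pairs with this label. These three platforms average to $U^{1}$. So the following sets are balanced:

\noindent$(\alpha)$ the high platforms with $x_{e}=0$ or $x_{e^{\prime}}=1$, for distinct $e,e^{\prime}$ in the same row (put $e$ and $e^{\prime}$ in the same pair);

\noindent$(\beta)$ the high platforms with a zero on at least one of three given issues in different rows (give these issues different labels).

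Next, for distinct rows $r,r^{\prime}$ and any $t$, every admissible platform satisfies
\[
1-x_{rt}=\sum_{t^{\prime}\neq t}x_{rt^{\prime}}+\sum_{t^{\prime}}(1-x_{r^{\prime}t^{\prime}})-5.
\]
A maximal face of $\K(S)$ is an admissible platform, possibly deprived of one agent. Removing one agent lowers the fraction present of one group, by at most $1/100$. Take expectations under a lottery implementing $G(\K(S))$, and subtract the same identity at $U^{\omega}$. Writing $\bar{d}(D)$ for the average of $d_{k}(S)$ over $k\in D$, we get
\begin{equation}
d_{i}(S)\leq\sum_{t^{\prime}\neq t}\bar{d}(P_{rt^{\prime}})+\sum_{t^{\prime}}\bar{d}(C_{r^{\prime}t^{\prime}})+\frac{1}{100}\quad\text{for all }i\in C_{rt}.\label{link}
\end{equation}

We use (\ref{link}) twice. Fix $t$, and let $S$ be the set of high platforms with $x_{11}=0$ or $x_{2t}=0$. By (\ref{restore}) and $(\alpha)$, $d_{k}(S)\leq0$ for $k\in P_{2t^{\prime}}$, $t^{\prime}\neq t$. By (\ref{restore}) and $(\beta)$, the same holds for $k\in C_{3t^{\prime}}$ and all $t^{\prime}$. So (\ref{link}) with rows $2,3$ gives $d_{i}(S)\leq1/100$ for all $i\in C_{2t}$. The platforms of $S\setminus S_{1}$ contain $i$, hence $d_{i}(S_{1})\leq1/100$ by Lemma 1. This holds for all six values of $t$.

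Also $d_{k}(S_{1})\leq0$ for $k\in P_{1t^{\prime}}$, $t^{\prime}\neq1$, by (\ref{restore}) and $(\alpha)$. Now (\ref{link}) at $S_{1}$ with rows $1,2$ gives $d_{j}(S_{1})\leq7/100$.

But Steps 1 and 2 give $d_{j}(S_{1})>1/14>7/100$. We conclude that $\omega\leq0$.\smallskip

\noindent\textit{Step 4: Two more agents vote.}

Let $\K^{\prime\prime}$ be the complex on $N+i+i^{\prime}$ made of all subsets of middle and high platforms, and all subsets of $x+i+i^{\prime}$ for low $x$. Set $\K^{\prime}=\K^{\prime\prime}-i^{\prime}$, so that $\K^{\prime}-i=\K^{+}$. The faces of $\K^{\prime\prime}$ have at most $(n+2)/2$ agents. Spreading $1/2$ uniformly over the high platforms, and $1/2$ over the sets $x+i+i^{\prime}$, gives everyone $1/2$. By Lemma 2, $G_{i^{\prime}}(\K^{\prime\prime})=1/2$.

Removing $i$ from $M(\K^{\prime})$ gives $M(\K^{+})$. There $U^{\omega}=\frac{1+\omega}{2}U^{1}+\frac{1-\omega}{2}U^{-1}$ is implemented with weight $\frac{1-\omega}{2}\geq\frac{1}{2}$ on low platforms. Each low $x$ can be represented by an outcome that $i$ likes, because $x+i\in\K^{\prime}$. So PART$^{\ast}$ gives $G_{i}(\K^{\prime})\geq1/2$.

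Removing $i^{\prime}$ from $M(\K^{\prime\prime})$ gives $M(\K^{\prime})$. Each face $Q\ni i$ of $\K^{\prime}$ can be represented by an outcome that $i^{\prime}$ likes, because $Q+i^{\prime}\in\K^{\prime\prime}$. Hence $U_{i^{\prime}}(-i^{\prime})\geq G_{i}(\K^{\prime})\geq1/2$. Then PART$^{\ast}$ requires $G_{i^{\prime}}(\K^{\prime\prime})>1/2$, a contradiction. $\blacksquare$

\section{Resolute rules; the Cascade rule}

The rule of this section admits outcomes in successive batches, each with a far smaller probability than the one before. When a report brings an outcome in earlier, the probability of this outcome outweighs everything that happens afterwards.

\paragraph{The support.}

At each date $r\geq1$ agent $i$ has a weight $\lambda_{i}(r)>0$, with $\lambda_{i}(1)=1$. The \textit{score} of an outcome is the total weight of the agents who like it. Let $B(r)$ be the set of outcomes with the top score. Agent $i$ is \textit{unserved} if $L_{i}\cap B(r)=\varnothing$, and \textit{saturated} if $B(r)\subseteq L_{i}$. An unserved agent has weight $r$ and a saturated agent has weight $1/r$. When an agent loses either status, her weight is frozen at its current value; an agent with neither status at date $1$ keeps the weight $1$.

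Write $\gamma_{r}(a)$ for the top score minus the score of $a$. The outcomes of $B(r)$ remain tied, and the right derivative of $\gamma_{r}(a)$ is
\begin{equation}
-\#\{\text{unserved agents who like }a\}-\frac{1}{r^{2}}\#\{\text{saturated agents who dislike }a\}.\label{gap}
\end{equation}
So $B(r)$ only grows, nobody ever acquires a status, and the process is uniquely defined. Outcomes enter in batches $B_{0},\cdots,B_{k}$ at dates $1=r_{0}<\cdots<r_{k}$. By (\ref{gap}) every agent is eventually served.

\paragraph{The probabilities.}

Let $m=|A|$, and let $\sigma$ be the top score at date $1$. For $l\geq1$ the \textit{key} of batch $B_{l}$ is
\[
\Big(\sigma,\ |B_{0}|,\ \frac{1}{r_{1}},\ |B_{1}|,\ \cdots,\ \frac{1}{r_{l-1}},\ |B_{l-1}|,\ -\frac{1}{r_{l}}\Big).
\]
Only the last entry is negative, so no key is a prefix of another. List in increasing lexicographic order all the keys that occur in problems with $m$ outcomes. A problem with top score $\sigma$ has at most $m\sigma$ agents, so finitely many keys start with $\sigma$. Hence each key has a finite rank $\rho\geq1$. Along a run of the process, later batches have larger ranks.

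Set $\varepsilon_{0}=1$ and $\varepsilon_{\rho+1}=\varepsilon_{\rho}^{2}/(4m^{2})$. Give \textit{mass} $1$ to each outcome of $B_{0}$, mass $\varepsilon_{\rho}$ to each outcome in a batch of rank $\rho$, and zero to the others. The \textbf{Cascade rule} selects the mixture proportional to these masses.

It is clearly symmetric in agents and in outcomes. It is efficient, because its support $B(r_{k})$ maximizes a sum of utilities with positive weights. It gives every agent a positive utility.\smallskip

\noindent\textbf{Theorem 3} \textit{As a resolute rule, the Cascade rule is Efficient, Excludable Strategyproof, and meets Strict Participation.}\smallskip

\noindent\textbf{Proof} Fix an agent $i$, the reports of the others, and two sets $S\varsubsetneq T\subseteq A$. We compare the $S$-run and the $T$-run of the process, where $i$ reports $S$ and $T$. Their mixtures are $z$ and $z^{\prime}$, and primes refer to the $T$-run. We allow $S=\varnothing$: then $i$ stays unserved and affects no score, so $z$ is the mixture chosen in her absence.\smallskip

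\noindent\textit{Step 1: Either $z=z^{\prime}$ and $z_{T\setminus S}^{\prime}=0$, or there is a set $X\subseteq T\setminus S$ such that}
\begin{equation}
z_{Y\setminus X}^{\prime}<z_{Y}\quad\text{for all }Y\subseteq A\text{ with }z_{Y}>0.\label{star}
\end{equation}

As long as no outcome of $T\setminus S$ has entered in the $T$-run, the two runs coincide. Indeed all agents have the same status and weight in both, and the scores differ only on $T\setminus S$, where they are larger in the $T$-run. If no such outcome ever enters, we have the first alternative. Otherwise let $r$ be the first date when one does, and let $X$ be the set of outcomes of $T\setminus S$ entering then.

Suppose first that $r=1$ and $\sigma^{\prime}=\sigma+1$. Then $B_{0}^{\prime}=X$, and all keys of the $T$-run follow all keys of the $S$-run. Let $\delta$ be the smallest positive mass in the $S$-run. The $T$-run has total mass at least $1$, and mass at most $\delta^{2}/(4m)$ outside $X$. Hence $z_{Y\setminus X}^{\prime}<\delta/m\leq z_{Y}$.

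In all other cases $\sigma^{\prime}=\sigma$, and $B^{\prime}(r)$ is the disjoint union of $B(r)$ and $X$. A key does not record the size of its own batch, so the outcomes of $B(r)$ have the same masses in both runs. Let $v$ be the mass of an outcome of $X$ in the $T$-run. Call a batch \textit{late} if it enters after $r$. The late batches of both runs rank after the batch of $X$ (when $r=1$, give the latter rank $0$).

Moreover the late keys of the $T$-run follow those of the $S$-run. If the $S$-run has a batch at date $r$, the keys first differ in the size of that batch, which is larger in the $T$-run. If it has none, they first differ where the $T$-key has $1/r$ and the $S$-key has $\pm1/r^{\prime\prime}$ with $r^{\prime\prime}>r$.

Let $\delta$ be the minimum of $v$ and the positive masses of the $S$-run. The total late mass is then at most $v/2$ in the $S$-run, and it is some $R^{\prime}\leq\delta^{2}/(4m)$ in the $T$-run. So the total masses $Z,Z^{\prime}$ satisfy $Z\leq m$ and $Z^{\prime}\geq Z+v/2$. If $Y$ has mass $y>0$ in the $S$-run, then $y\geq\delta$, and $Y\setminus X$ has mass at most $y+R^{\prime}$ in the $T$-run. Since $R^{\prime}Z\leq\delta^{2}/4<yv/2$,
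\[
z_{Y\setminus X}^{\prime}\leq\frac{y+R^{\prime}}{Z+v/2}<\frac{y}{Z}=z_{Y}.
\]

\noindent\textit{Step 2: If $z_{S}=1$ then $z_{T}^{\prime}=1$.}

In the $S$-run agent $i$ is always saturated, with weight $1/r$, and no $x\in T\setminus S$ ever enters. Set $\eta_{r}(x)=\gamma_{r}(x)-1/r$. Its right derivative is (\ref{gap}) with $i$ left out of the count, so it is non increasing. It exceeds $-1/r$ for all $r$, therefore it is never negative.

If $\eta_{r}(x)=0$, it stays zero afterwards. So at date $r$ every unserved agent dislikes $x$, and every saturated agent other than $i$ likes $x$. Hence, when $i$ reports $T$, adding these outcomes $x$ to $B(r)$ changes nobody's status. It follows that the weights of the $S$-run also satisfy the definition of the $T$-run, with $\gamma_{r}^{\prime}=\eta_{r}$ on $T\setminus S$ and $\gamma_{r}^{\prime}=\gamma_{r}$ elsewhere. Thus $B^{\prime}(r)\subseteq B(r)\cup(T\setminus S)\subseteq T$ at all dates.\smallskip

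\noindent\textit{Step 3: We check EXSP.}

For $S\neq\varnothing$ we claim that
\begin{equation}
z_{S}^{\prime}\leq z_{S}\leq z_{T}^{\prime}.\label{sandwich}
\end{equation}
This is clear if $z=z^{\prime}$. Otherwise the left inequality is (\ref{star}) with $Y=S$. The right one is Step 2 if $z_{S}=1$. If $z_{S}<1$, it follows from (\ref{star}) with $Y=A\setminus S$, because $A\setminus T\subseteq Y\setminus X$.

Now let $L$ be the true like-set and $L^{\prime}$ a misreport; we may assume $L\cap L^{\prime}\neq\varnothing$. By the left inequality in (\ref{sandwich}), the weight of $L\cap L^{\prime}$ when $i$ reports $L^{\prime}$ is at most her utility when she reports $L\cap L^{\prime}$. By the right inequality, this is at most her utility when she reports $L$.\smallskip

\noindent\textit{Step 4: We check PART$^{\ast}$.}

Take $S=\varnothing$ and $T=L_{i}$. As $z_{T}^{\prime}>0$, the second alternative of Step 1 holds. If $z_{T}<1$, inequality (\ref{star}) with $Y=A\setminus T$ gives $z_{T}^{\prime}>z_{T}$. If $z_{T}=1$, agent $i$ adds her full weight to the score of every outcome that enters in her absence, and no more than that to any other. So the same outcomes enter at the same dates, and $z_{T}^{\prime}=1$. $\blacksquare$\smallskip

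\textit{Remark 2.} The Cascade rule shows that three axioms are compatible, but it is not a practical proposal. Its later batches have minute probabilities, so it does not guarantee each agent a utility of $1/n$.

\section{Conclusion and Open Questions}

1) Table 1 shows what can be added to Efficiency and Excludable Strategyproofness. Under the definitions of ABM both of their questions have a negative answer, so the Egalitarian rule cannot be improved in either of the directions they proposed.

\begin{table}[h]
\centering
\begin{tabular}{lcc}
\hline
& Rules (Definition 1) & Resolute rules\\ \hline
Utility at least $1/n$ & yes (ABM) & yes (ABM)\\
Strict Participation & no (Theorem 2) & yes (Theorem 3)\\
Unanimous Fair Share & no (Theorem 1) & open\\ \hline
\end{tabular}
\caption{Compatibility with Efficiency and EXSP.}
\end{table}

2) We have not settled the last entry of the table. The equality case of Lemma 1 uses the freedom to choose among equivalent mixtures, and Theorem 3 shows that an argument of this kind can break down for resolute rules. We also do not know whether an efficient and EXSP resolute rule can combine Strict Participation with the $1/n$ guarantee.

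3) Theorem 1 uses twenty agents and Theorem 2 uses up to $3608$. Both use a very large number of outcomes, most of them dominated. What are the smallest sizes at which the impossibilities appear?

\end{document}
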